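\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\renewcommand\P{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\N{{\mathbb N}}
\newcommand\kbar{\bar k}
\newcommand\hhat{\widehat h}
\newcommand\lhat{\widehat\lambda}
\newcommand\eps{\varepsilon}
\newcommand\cD{\mathcal D}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}

\begin{document}

\title{Global rationality of dynamical canonical height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeMarco and Ghioca showed that a map $f:\P^1\to\P^1$ over a function field of characteristic zero can have irrational local canonical heights, and they asked whether the canonical height of an algebraic point is nevertheless always rational. DeMarco and Mavraki conjectured more: an algebraic point with infinite orbit never lies in a non-archimedean Julia set. We prove both statements for very general maps of every degree, for a positive proportion of the maps over $\Q(t)$ in every degree at least $3$, and for all quadratic maps with an attracting fixed point of constant multiplier. The last class includes every quadratic polynomial. The proofs show that a point of a Cantor Julia set with infinite orbit moves transcendentally with the parameter. The case of an arbitrary map remains open.
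\end{abstract}

\maketitle

\section{Introduction}

Let $k=K(X)$ be the function field of a smooth projective curve $X$ over an algebraically closed field $K$ of characteristic zero, and let $f\in k(z)$ have degree $d\ge2$. The canonical height
$$\hhat_f(a)=\lim_{n\to\infty}d^{-n}h(f^n(a)),\qquad a\in\P^1(\kbar),$$
of Call and Silverman \cite{CS} is a sum of local heights $\lhat_{f,v}$, one for each place $v$ of $k$. All of these take rational values when $f$ is a polynomial or comes from an elliptic curve. DeMarco and Ghioca \cite{DG} discovered that this fails in general. In every degree they found maps for which $\lhat_{f,v}$ is irrational at some points over the complete field $\C_v$. These points lie in the $v$-adic Julia set and are obtained by prescribing an aperiodic itinerary. DeMarco and Ghioca expected them to be transcendental over $k$, and asked the following.

\begin{question}[{\cite[Question 1.6]{DG}}]
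Does $\hhat_f$ take only rational values on $\P^1(\kbar)$?
\end{question}

DeMarco and Mavraki \cite{DM} proved that $\hhat_f(a)\in\Q$ when $a$ is \emph{totally Fatou}, meaning that it lies in the Fatou set at every place. Working over number fields, they conjectured that every point with infinite orbit is totally Fatou \cite[Conjecture 1.3]{DM}, and they noted that this is open even for polynomials. We consider the combined statement:
\begin{itemize}
\item[$(\star)$] \emph{Every $a\in\P^1(\kbar)$ is preperiodic or totally Fatou for $f$, and its local and global canonical heights are rational.}
\end{itemize}
To our knowledge, the conjecture was not known for any map having a point of some $\P^1(\C_v)$ in its Julia set, and the Question had not been answered for any map with irrational local heights.

\subsection{General maps}
Maps of degree $d$ form the complement of the resultant hypersurface $\cR\subset\P^{2d+1}$. At each place $v$, the map $f$ reduces to a point $f_v\in\P^{2d+1}(K)$, and the reduction is bad if $f_v\in\cR$. We call a bad reduction \emph{generic} if $f_v$ lies on no proper subvariety of $\cR$ defined over $\Q$.

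\begin{theorem}\label{generic}
Let $f\in k(z)$ have degree $d\ge2$. If every bad reduction of $f$ is generic, then $(\star)$ holds.
\end{theorem}

The hypothesis is satisfied by a very general map over any complex curve (Lemma \ref{verygeneral}). For instance, it is satisfied by
\begin{equation}\label{bidegree}
f(z)=\frac{\sum_{i=0}^d\sum_{j=0}^m a_{ij}\,t^jz^i}{\sum_{i=0}^d\sum_{j=0}^m b_{ij}\,t^jz^i},\qquad m\ge1,
\end{equation}
over $k=K(t)$ when the coefficients are algebraically independent over $\Q$. At a place of generic bad reduction, $\lhat_{f,v}$ does take irrational values on $\P^1(\C_v)$, by \cite[Proposition 6.1]{DG}. Theorem \ref{generic} says that it does so only at transcendental points.

The conjecture of DeMarco and Mavraki concerns maps with algebraic coefficients, and the method reaches these too.

\begin{theorem}\label{proportion}
Fix $d\ge3$ and $m\ge1$, and order the maps \eqref{bidegree} with integer coefficients by the size of their largest coefficient. Those that have degree $d$ and satisfy $(\star)$ form a set of positive lower density.
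\end{theorem}

\subsection{Quadratic maps}
In degree $2$ we can treat explicit families in full.

\begin{theorem}\label{quadratic}
Let $f\in k(z)$ have degree $2$. Suppose that $f$ has a fixed point in $\P^1(\kbar)$ whose multiplier $\lambda$ lies in $K$ and satisfies $|\lambda|<1$ under some embedding $\Q(\lambda)\to\C$. Then $(\star)$ holds.
\end{theorem}

The case $\lambda=0$ is the conjecture of DeMarco and Mavraki for all quadratic polynomials. The case $\lambda=1/2$ includes
$$f(z)=\frac{(2z+1)(z-t)}{z+t}\in\Q(t)(z),$$
one of the maps shown in \cite[\S6]{DG} to have irrational local heights at $t=0$.

\subsection{Transcendental motions}
For the maps above, a $v$-adic Julia point that is algebraic over $k$ becomes, over $\C$, an algebraic function of the parameter with values in a moving Cantor Julia set (Section \ref{holes}). We show that such a function must be preperiodic.

For $d\ge3$ we use the fact that an algebraic function has finite monodromy. Blanchard, Devaney and Keen \cite{BDK} showed that loops of polynomials with Cantor Julia set realize every automorphism of the one-sided shift. We observe that finitely many of the simplest automorphisms already give every aperiodic sequence an infinite orbit, and that they occur along a single line of maps. This finiteness is what yields Theorem \ref{proportion}.

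For $d=2$ the shift has only two automorphisms \cite{He}, so a different argument is needed. For $|\lambda|<1$, put
\begin{equation}\label{family}
q_b(z)=z^2+b\quad\text{if }\lambda=0,\qquad q_b(z)=\frac1\lambda\Big(z+b+\frac1z\Big)\quad\text{if }\lambda\ne0.
\end{equation}
Let $\cS$ be the set of $b\in\C$ for which both critical points of $q_b$ are attracted to $\infty$.

\begin{theorem}\label{motion}
Let $z(b)$ be holomorphic on a connected open subset of $\cS$, with $z(b)$ in the Julia set of $q_b$ for all $b$. If $z(b)$ is algebraic over $\C(b)$, then it is preperiodic.
\end{theorem}

The proof uses loops that touch the Mandelbrot set at a single Misiurewicz point. For each aperiodic itinerary we find infinitely many disjoint loops of this kind, each of which would have to enclose a singularity of $z(b)$. The way itineraries change along loops through the Mandelbrot set has been studied in \cite{At,BB,IR}, and limits of Julia points along parameter rays in \cite{CK}. The idea of choosing loops by means of lexicographically maximal words comes from the irreducibility proofs for dynatomic curves by Lau and Schleicher \cite{LS} and by Buff and Tan Lei \cite{BT}, which concern periodic itineraries.

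\subsection{What remains open}
We do not answer the Question for every $f$. In an arbitrary one-parameter family, the region where the Julia set is a Cantor set need not contain loops of either kind. We also do not treat the case $\lambda=1$ of Theorem \ref{quadratic}, which contains the map $(z+1)(z-t)/(z+t)$ of \cite[Theorem 1.3]{DG}.

\section{Notation}

\subsection{Holes}
For each place $v$ of $k$, fix an embedding of $\kbar$ into a completed algebraic closure $\C_v$ of $k_v$, and let $r_v:\P^1(\C_v)\to\P^1(K)$ be the reduction map. Write $f=P/Q$ with forms $P,Q$ of degree $d$ whose coefficients have minimal valuation $0$. The \emph{holes} of $f$ at $v$ are the common zeros in $\P^1(K)$ of the reductions of $P$ and $Q$. There are none if the reduction is good.

A point $a$ \emph{returns to the holes} at $v$ if $r_v(f^n(a))$ is a hole for infinitely many $n$. This condition depends on the coordinate on $\P^1$. It is unaffected by enlarging $K$, or by passing to a finite extension of $k$ inside $\C_v$. The \emph{Fatou set} at $v$ is the set of points of $\P^1(\C_v)$ at which the iterates are equicontinuous for the chordal metric.

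\subsection{Canonical height}
For $x\in\P^1(\C_v)$, evaluate $P$ and $Q$ at homogeneous coordinates of $x$ with minimal valuation $0$, and let $m_v(x)$ be the smaller of the two valuations. This is a bounded, nonnegative function with rational values. It is positive exactly when $r_v(x)$ is a hole. Put
$$\eta_v(a)=\sum_{n\ge0}\frac{m_v(f^n(a))}{d^{n+1}}.$$
Then $\lhat_{f,v}(a)+\eta_v(a)\in\Q$ for $a\ne\infty$ \cite[Lemma 3.1]{DG}. For $a\in\P^1(k)$, telescoping gives
\begin{equation}\label{height}
\hhat_f(a)=h(a)+\frac{h(f)}{d-1}-\sum_v\eta_v(a),
\end{equation}
where $h(f)\in\Z$ is the Weil height of $f$ as a point of $\P^{2d+1}(k)$. Whether $\eta_v(a)$ is rational does not depend on the coordinate \cite[\S3.2]{DG}.

\begin{lemma}\label{reduction}
Suppose that for each place $v$ there is a coordinate, defined over $\kbar$, in which every point of $\P^1(\kbar)$ that returns to the holes at $v$ is preperiodic. Then $(\star)$ holds.
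\end{lemma}

\begin{proof}
If $a$ is preperiodic, the sequence $m_v(f^n(a))$ is eventually periodic. Otherwise it is eventually zero, in the given coordinate. In both cases $\eta_v(a)\in\Q$. In the second case $a$ lies in the Fatou set, because $f$ does not increase chordal distances on a residue class that is not a hole. The same applies to all conjugates of $a$, so \eqref{height}, used over $k(a)$, gives $\hhat_f(a)\in\Q$.
\end{proof}

\subsection{Motions}
Let $\Sigma_d=\{0,\dots,d-1\}^\N$, with positions numbered from $0$, and let $\sigma$ be the shift. A sequence is \emph{aperiodic} if it is not eventually periodic.

Hyperbolic complex rational maps form an open set, over which the Julia set $J$ moves holomorphically and compatibly with the dynamics \cite{MSS}. Thus a point of $J$ can be followed along any path of hyperbolic maps, and we call the resulting multivalued holomorphic function a \emph{motion}. A polynomial equation satisfied by one germ of a motion is satisfied by all of its continuations. A motion that is preperiodic at one parameter is preperiodic at all of them. When $J$ is a Cantor set, any continuous choice of a point of $J$ is a motion.

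We also use the standard fact that a composition of holomorphic algebraic maps is algebraic.

\section{Holes and complex Julia sets}\label{holes}

This section converts a point that returns to the holes into a motion.

\subsection{Contracting branches}
Let $(P_y,Q_y)$ be a holomorphic family of pairs of forms of degree $d$ over a connected complex manifold $Y$. Assume that the set $Y^*$ where the resultant is nonzero is not empty, and put $f_y=P_y/Q_y$ for $y\in Y^*$. We say that the family has \emph{contracting branches} on $Y$ if there are round disks $\Delta'\Subset\Delta\subset\C$ and holomorphic maps
$$\phi_0,\dots,\phi_{d-1}:Y\times\Delta\to\Delta'$$
such that, for every $(y,z)\in Y\times\Delta$, the points $\phi_i(y,z)$ are distinct and are the roots of $P_y-zQ_y$.

By the Schwarz lemma, for each $s\in\Sigma_d$ the limit
$$L_s(y)=\lim_{n\to\infty}\phi_{s_0}(y,\cdot)\circ\dots\circ\phi_{s_n}(y,\cdot)(z)$$
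exists, is independent of $z$, and is holomorphic on $Y$. For $y\in Y^*$, the map $f_y$ sends the complement of $\overline{\Delta'}$ into the complement of $\Delta$, and has no critical value in $\Delta$. So all critical points are attracted to one fixed point, and $f_y$ is hyperbolic. Its Julia set consists of the points whose orbits stay in $\overline{\Delta'}$, and $s\mapsto L_s(y)$ conjugates $(\Sigma_d,\sigma)$ to $(J(f_y),f_y)$.

\begin{lemma}\label{transfer}
Let $K=\C$ and let $t$ be a local coordinate on $X$ at $v$. Suppose that $f$ has contracting branches on a disk about $t=0$. If $a\in\P^1(k)$ returns to the holes at $v$, then $a(t)=L_s(t)$ near $0$ for some $s\in\Sigma_d$.
\end{lemma}

\begin{proof}
A hole is a root of $P_0-zQ_0$ for every $z$. Since the roots are distinct for $z\in\Delta$, the hole is the constant value of one of the maps $\phi_i(0,\cdot)$, and is never a value of the others. In particular it lies in $\Delta'$.

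Put $a_j=f^j(a)$, so that $a_j(0)=r_v(a_j)$. If $a_j(0)\notin\overline{\Delta'}$, then $a_{j+1}(t)\notin\Delta$ for small $t\ne0$, and so $a_{j+1}(0)\notin\Delta$. By induction the orbit would never meet a hole again. Hence $a_j(0)\in\overline{\Delta'}$ for all $j$, and there are symbols $s_j$ with
$$a_j(t)=\phi_{s_j}(t,a_{j+1}(t))\quad\text{near }t=0.$$
The functions $L_{\sigma^js}$ satisfy the same recursion, so
$$a_j-L_{\sigma^js}=u_j\cdot(a_{j+1}-L_{\sigma^{j+1}s}),$$
where $u_j$ is a divided difference of $\phi_{s_j}$ and is holomorphic near $0$. Whenever $a_j(0)$ is a hole, $\phi_{s_j}(0,\cdot)$ is constant and $u_j(0)=0$. This happens infinitely often, so $a-L_s$ vanishes to infinite order at $0$.
\end{proof}

\subsection{A polydisk of maps}\label{polydisk}
For $y=(e_0,\dots,e_{d-1},\eps_0,\dots,\eps_{d-1},\eps_\infty)\in\C^{2d+1}$, define $f_y=P_y/Q_y$ by
\begin{equation}\label{chart}
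P_y(z)=\prod_{i=0}^{d-1}(z-e_i),\qquad \frac{Q_y(z)}{P_y(z)}=\eps_\infty+\sum_{i=0}^{d-1}\frac{\eps_i}{z-e_i}.
\end{equation}
Fix distinct complex numbers $e_0^*,\dots,e_{d-1}^*$, and let $\cD$ be a small polydisk centered at $(e_0^*,\dots,e_{d-1}^*,0,\dots,0)$. For $y\in\cD$ and $z$ in a fixed large disk, $P_y-zQ_y$ is a small perturbation of a polynomial with the simple roots $e_i^*$. So the family has contracting branches on $\cD$. The set $\cD^*$ is given by $\eps_0\cdots\eps_{d-1}\ne0$.

\section{Degree at least three}

In this section $d\ge3$, and we prove Theorem \ref{proportion}.

\subsection{Markers}
Given three distinct symbols $i,i',p$, consider the map of $\Sigma_d$ that exchanges $i$ and $i'$ at every position followed by $p$. It does not move the occurrences of $p$, so it is an involution, and it commutes with $\sigma$. We call it a \emph{marker}; automorphisms of this kind go back to Hedlund \cite{He}. Let $G$ be the group generated by these finitely many markers.

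\begin{lemma}\label{expansive}
A sequence with finite $G$-orbit is eventually periodic.
\end{lemma}

\begin{proof}
We first show that if $x\ne y$, then $(gx)_0\ne(gy)_0$ for some $g\in G$. Suppose that $x$ and $y$ first differ at position $n>0$, and let $i=x_{n-1}=y_{n-1}$. One of $x_n,y_n$ is different from $i$; say $p=x_n\ne i$. Choose $i'\notin\{i,p\}$. The corresponding marker changes $x_{n-1}$ but not $y_{n-1}$, so the images of $x$ and $y$ differ at an earlier position. The claim follows by induction.

Now let the orbit of $s$ be finite. Then there are positions $j<j'$ such that $(gs)_j=(gs)_{j'}$ for every $g\in G$. Since $G$ commutes with $\sigma$, the claim gives $\sigma^js=\sigma^{j'}s$.
\end{proof}

\subsection{Markers along a line}

\begin{prop}\label{line}
Let $g\in\C(z)$ have degree $d\ge3$, simple poles, and $2d-2$ distinct critical values, with $g(\infty)=\infty$. Let $T\in\C$ be a regular value of $g$. For all large $N$, the family $f_t=N(g-t)$ has contracting branches near $T$. Moreover, there are finitely many loops based at $T$, along which $f_t$ is hyperbolic, whose actions on $J(f_T)\cong\Sigma_d$ generate a group containing $G$.
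\end{prop}

\begin{proof}
The monodromy group of $g$ is transitive and generated by transpositions, so it is the full symmetric group. Choose finitely many loops of finite regular values, based at $T$, that generate it.

Let $t_1$ be a critical value. Its fiber consists of a critical point and $d-2$ other points. Surround these by disjoint closed round disks $D_*$ and $D_2,\dots,D_{d-1}$, respectively. Choose $\delta>0$ so small that $U=\{|t-t_1|<2\delta\}$ contains no other critical value and each component of $g^{-1}(U)$ lies in the corresponding disk. On the component inside $D_*$ there is a coordinate $\xi$ with $g=t_1+\xi^2$. Join $T$ to $t_1+\delta$ by a path of finite regular values.

Choose $\Delta'\Subset\Delta$ so that $\Delta'$ contains all the disks $D$ and the preimage under $g$ of a neighborhood of the chosen loops and path. The equation $f_t(w)=z$ reads $g(w)=t+z/N$. So, for large $N$, the family has contracting branches near each point of these loops and this path, labeled by the branches of $g^{-1}$. The loops therefore act on $\Sigma_d$ letter by letter, and they realize every permutation of the symbols. It remains to realize one marker, since the others are its conjugates under these permutations.

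For large $N$ and $|t-t_1|\le\delta$, the set $f_t^{-1}(\Delta)$ lies in the union of the disks $D$. The only critical value of $f_t$ that can lie in $\Delta$ is $c(t)=N(t_1-t)$. If $c(t)$ avoids the disks $D$, then its image is outside $\Delta$. In that case $f_t$ is hyperbolic and its Julia set lies in the disks $D$.

Take a loop in $\{|t-t_1|\le\delta\}$, based at $t_1+\delta$, along which $c(t)$ avoids the disks $D$, winds once around $D_2$, and does not wind around the others. Label the branches at the base point so that $\phi_0,\phi_1$ take values in $D_*$ and $\phi_i$ takes values in $D_i$ for $i\ge2$. As an orbit $(x_j)$ in the Julia set moves along the loop, each $x_j$ stays in its disk. If $x_j\in D_*$, then
$$N\xi(x_j)^2=x_{j+1}-c(t).$$
At the base point, the symbols $0$ and $1$ correspond to the two square roots of $z-c(t)$ on $\Delta$. These are exchanged exactly when $c(t)$ winds around the disk containing $x_{j+1}$. So the loop exchanges $0$ and $1$ at the positions followed by $2$, and changes nothing else.
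\end{proof}

\begin{cor}\label{monodromy}
In the situation of Proposition \ref{line}, a motion that is algebraic over $\C(t)$ is preperiodic. The same holds for any holomorphic family that is sufficiently close to $f_t$ near the given loops.
\end{cor}

\begin{proof}
Nearby loops are homotopic to the given ones through hyperbolic maps, so they act on $\Sigma_d$ in the same way. An algebraic function takes finitely many values at $T$. Its itinerary thus has a finite $G$-orbit, and Lemma \ref{expansive} applies.
\end{proof}

\subsection{Proof of Theorem \ref{proportion}}
We first construct one real family, of degree $1$ in $t$, in which a bad place is joined to the loops above. Choose real numbers $c_i\ne0$ and distinct real numbers $z_i$, and put
$$g_\eps(z)=z+\frac{\eps c_1}{z-z_1}+\sum_{i=2}^{d-1}\frac{c_i}{z-z_i}.$$
For a general choice, $g=g_1$ has $2d-2$ distinct critical values. By Rouch\'e's theorem there is a $T>0$ with the following property. If $|\eps|\le1$, $t\ge T$ and $|\zeta-t|\le t/4$, then the equation $g_\eps(w)=\zeta$, cleared of denominators, has one root near each $z_i$ and one within distance $1$ of $\zeta$. These $d$ roots are distinct and have modulus less than $3t/2$.

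Fix $N\ge8$ as in Proposition \ref{line}. For real $t_0>T$, consider
$$f^0_t(z)=N\big(g_{1-t/t_0}(z)-t\big).$$
Take $t_0$ so large that $f^0$ is close to $N(g-t)$ near the loops, in the sense of Corollary \ref{monodromy}. For $T\le t\le t_0$ and $|z|\le2t$, the equation $f^0_t(w)=z$ has the form just discussed. Hence $f^0_t$ is hyperbolic for $T\le t<t_0$, and $f^0$ has contracting branches on a small disk $Y$ about $t_0$. Its resultant vanishes at $t_0$, but not identically. Fix a real $t'\in Y$ with $T<t'<t_0$.

Regard $f^0$ as a point in the space of coefficients of \eqref{bidegree}. Every $f$ in a small neighborhood $\mathcal U$ of this point has the following properties:
\begin{enumerate}
\item $f$ has contracting branches on $Y$;
\item the resultant of $f$ has a zero in $Y$, by Hurwitz's theorem;
\item $f_t$ is hyperbolic on $[T,t']$, and Corollary \ref{monodromy} applies to $f$.
\end{enumerate}
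We may enlarge $\mathcal U$ to be invariant under scaling. It contains a real point, so it contains a positive proportion of the integer points.

The resultant of \eqref{bidegree} has degree $2dm$ in $t$. As a polynomial in $t$ and the coefficients it is irreducible: a triangular change of variables turns it into the usual resultant of two forms. By the quantitative form of Hilbert's irreducibility theorem \cite{Co}, it remains irreducible over $\Q$ and of degree $2dm$ at all integer points outside a set of density zero. Let $f\in\mathcal U$ be such an integer point. Then $f$ has good reduction at $t=\infty$, and its bad places are all conjugate over $\Q$.

Suppose that $a\in\P^1(\kbar)$ returns to the holes at a bad place $v$. The point $a$ and the place $v$ are defined over a finitely generated subfield of $K$. Embed this field in $\C$ so that $v$ becomes a point of $Y$. Apply Lemma \ref{transfer} on a cover of the $t$-line over which $a$ is defined. It shows that a branch of $a$ is a motion on $Y^*$. Continue this motion along $[T,t']$. By Corollary \ref{monodromy}, $a$ is preperiodic. Lemma \ref{reduction} now gives $(\star)$. \qed

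\section{Lyndon words}

This section contains the combinatorics needed in degree $2$. Words are binary and are ordered lexicographically, with $0<1$.

\subsection{Itineraries of angles}
If a word $Z$ of length $n$ is the binary expansion of the integer $z$, put $\ell_Z(x)=(z+x)/2^n$. Then $\ell_{ZZ'}=\ell_Z\circ\ell_{Z'}$. For $0<\vartheta<1$ and $i\in\{0,1\}$, let $I_i(\vartheta)\subset\R/\Z$ be the image of the interval $\ell_i\big((\vartheta-1,\vartheta)\big)$. These are the two arcs bounded by the halves of $\vartheta$. An angle $\theta\in\R/\Z$ has \emph{$\vartheta$-itinerary} $s$ if $2^j\theta\in I_{s_j}(\vartheta)$ for all $j\ge0$.

A word $Z$ of length $n\ge2$ is a \emph{Lyndon word} if each proper nonempty suffix is strictly smaller than the prefix of the same length. (This is the usual notion with the order of the letters reversed.) Such a word begins with $1$ and ends with $0$, and we write $Z=W0$. Define
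$$\alpha=\frac{z-1}{2^n-1},\qquad\beta=\frac z{2^n-1},\qquad\vartheta_1=\ell_Z(\beta-1),\qquad\vartheta_2=\ell_Z(\alpha).$$
Then $\ell_Z(\alpha-1)=\alpha$ and $\ell_Z(\beta)=\beta$, so
$$0<\alpha<\vartheta_1<\vartheta_2<\beta<1.$$
Under doubling, $\alpha$ and $\beta$ have periods dividing $n$. We have $2^n\vartheta_1\equiv\beta$ and $2^n\vartheta_2\equiv\alpha$, so $\vartheta_1$ and $\vartheta_2$ are strictly preperiodic.

\begin{lemma}\label{narrow}
For every proper nonempty suffix $Z'$ of $Z$,
\begin{equation}\label{suffix}
\ell_{Z'}\big([\alpha-1,\beta]\big)\subset[\beta-1,\alpha].
\end{equation}
For $x\in[\alpha-1,\beta]$, the $\vartheta_1$-itinerary of $\ell_Z(x)$ begins with $W$. The angles $\alpha$ and $\beta$ have $\vartheta_1$-itinerary $(W1)^\infty$, and the angles $\vartheta_1$ and $\vartheta_2$ have $\vartheta_1$-itinerary $W0(W1)^\infty$.
\end{lemma}

\begin{proof}
Since $z\le2^n-2$, we have $1-\alpha\le2(1-\beta)$. Hence
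$$\ell_{Z'}(\alpha-1)\ge(\alpha-1)/2\ge\beta-1.$$
Let $Z'$ have length $r$, and let $p$ be the integer given by the first $r$ letters of $Z$. The Lyndon property gives
$$\ell_{Z'}(\beta)\le\frac p{2^r}-\frac{1-\beta}{2^r}\le\frac z{2^n}-\frac{1-\alpha}{2^n}=\alpha.$$
This proves \eqref{suffix}.

Since $[\beta-1,\alpha]\subset(\vartheta_1-1,\vartheta_1)$, it follows that the first $n-1$ letters of the itinerary of $\ell_Z(x)$ form $W$. The next letter records the position of $\ell_0(x)$. It is $0$ if $\vartheta_1-1<x<\vartheta_1$. It is $1$ if $x>\vartheta_1$ or $x<\vartheta_1-1$, because $\ell_0(x)\equiv\ell_1(x\mp1)$. Now take $x=\alpha-1$, $\beta$, $\beta-1$ and $\alpha$.
\end{proof}

\begin{lemma}\label{twosides}
Suppose that $s$ is both the $\vartheta_1$-itinerary and the $\vartheta_2$-itinerary of an angle $\theta$. If $Z$ occurs in $s$ at a position $j\ge1$, then $\sigma^js$ is a concatenation of the words $W0$ and $W1$.
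\end{lemma}

\begin{proof}
For $i\ge1$ we have $2^i\theta\not\equiv\vartheta_1,\vartheta_2$. Let $u_i$ represent $2^i\theta$ in $(\vartheta_1-1,\vartheta_1)$, so that $2^{i-1}\theta\equiv\ell_{s_{i-1}}(u_i)$. If $u_i<\vartheta_2-1$, the representative in $(\vartheta_2-1,\vartheta_2)$ would be $u_i+1$, and the two itineraries would differ at position $i-1$. Therefore
\begin{equation}\label{avoid}
2^i\theta\notin[\vartheta_1,\vartheta_2]\qquad(i\ge1).
\end{equation}

Since $Z$ occurs at position $j$, \eqref{suffix} and descending induction give $u_{j+n-r}=\ell_{Z'}(u_{j+n})$ for the suffix $Z'$ of each length $r<n$. Hence $2^j\theta\equiv\ell_Z(u_{j+n})\in(\alpha,\beta)$.

Now suppose that $2^i\theta\in(\alpha,\beta)$ with $i\ge1$, and write $2^i\theta\equiv\ell_Z(x)$ with $\alpha-1<x<\beta$. By Lemma \ref{narrow}, $W$ occurs in $s$ at position $i$. By \eqref{avoid}, $x\notin[\beta-1,\alpha]$, so $2^{i+n}\theta\equiv x$ again lies in $(\alpha,\beta)$ modulo $1$. By induction, $W$ occurs at each of the positions $j,j+n,j+2n,\dots$.
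\end{proof}

\subsection{Lyndon words in an aperiodic sequence}
Call a sequence $\nu$ \emph{maximal} if $\sigma^j\nu\le\nu$ for all $j$. For example, $Z^\infty$ is maximal if $Z$ is a Lyndon word or $Z=1$. We use the following observation:
\begin{itemize}
\item[$(\dagger)$] if $W$ is nonempty and $W1$ begins a maximal sequence, then $W0$ is a Lyndon word.
\end{itemize}
Indeed, each proper suffix of $W1$ is at most the prefix of the same length, and lowering the last letter makes the inequality strict.

\begin{prop}\label{words}
Let $s\in\Sigma_2$ be aperiodic and contain $00$ infinitely often. Then there are infinitely many Lyndon words $Z=W0$, with pairwise disjoint intervals $[\alpha,\beta]$, each of which occurs in $s$ at a position $j\ge1$ such that $\sigma^js$ is not a concatenation of $W0$ and $W1$.
\end{prop}

\begin{proof}
Write $[\nu]=\sum_i\nu_i2^{-i-1}$. If $\nu$ begins with a Lyndon word of length $n$, then the interval of that word lies within $2^{1-n}$ of $[\nu]$. The sequences $\sigma^js$ are distinct. Let $\nu^*$ be their largest limit point, which is a maximal sequence.

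\smallskip\noindent{\bf Case 1:} \emph{$\sigma^js<\nu^*$ for all large $j$.}
Let $j\to\infty$ along a sequence with $\sigma^js\to\nu^*$. Write $\sigma^js=W0\cdots$ and $\nu^*=W1\cdots$. The length of $W$ tends to infinity, and $W0$ is a Lyndon word by $(\dagger)$. The intervals of these words converge to $[\nu^*]$. They do not contain it, because
$$\beta=\ell_W(\beta/2)<\ell_W(1/2)\le[\nu^*].$$
So infinitely many of them are pairwise disjoint.

Suppose that $\sigma^js$ were a concatenation of $W0$ and $W1$. By aperiodicity both blocks would occur infinitely often, and hence so would the word $1W$. Some limit point would then begin with $1W$, giving $1W\le W1$. This forces $W$ to consist only of $1$'s. But then the concatenation does not contain $00$, contrary to hypothesis.

\smallskip\noindent{\bf Case 2:} \emph{$\sigma^js>\nu^*$ for infinitely many $j$.}
For each $j_0$, the supremum of $\{\sigma^js:j\ge j_0\}$ exceeds $\nu^*$, so it is attained. This gives infinitely many $j\ge1$ for which $\nu=\sigma^js$ is maximal and $\nu>\nu^*$. The corresponding numbers $[\nu]$ are irrational and strictly decreasing, so they have pairwise disjoint neighborhoods.

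Each such $\nu$ has arbitrarily long Lyndon prefixes. To see this, let $Z$ be a Lyndon prefix of $\nu$, or its first letter $1$. Since $\nu\ne Z^\infty$, the two sequences have a longest common prefix $W=Z^rZ''$, where $r\ge1$ and $Z''$ is a proper prefix of $Z$. If $\nu$ continued with $1$, then $\nu$ would begin with $Z''0$ while one of its shifts begins with $Z''1$, contradicting maximality. So $\nu=W0\cdots$ and $Z^\infty=W1\cdots$. By $(\dagger)$, $W0$ is a longer Lyndon prefix.

For each $\nu$, choose a Lyndon prefix $W0$ so long that its interval lies in the chosen neighborhood of $[\nu]$, and that every sequence beginning with $W$ exceeds $\nu^*$. Then $W$ occurs only finitely often in $s$, so $\nu$ is not a concatenation of $W0$ and $W1$.
\end{proof}

\section{Loops through the Mandelbrot set}

In this section we produce the loops used for Theorem \ref{motion}.

\subsection{External rays}
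Let $p_c(z)=z^2+c$, with Julia set $J_c$ and escape rate $G_c$, and let $M$ be the Mandelbrot set. The \emph{potential} of a parameter $c$ is $G_c(c)$. Let $E$ be the circle of parameters of potential $1$. We write $R_c(\theta)$ for dynamic rays and $R_M(\vartheta)$ for parameter rays.

A parameter $c_0$ is \emph{Misiurewicz} if $0$ is strictly preperiodic for $p_{c_0}$. In that case all cycles in $\C$ are repelling, and the filled Julia set equals $J_{c_0}$, is locally connected, and has zero area \cite{DH1}. We need two further results of Douady and Hubbard, in the form given in \cite[Theorem 1.1 and Lemma 2.2]{Sc}.
\begin{itemize}
\item[(R1)] If $\vartheta$ is strictly preperiodic, then $R_M(\vartheta)$ lands at a Misiurewicz parameter. The strictly preperiodic angles of the parameter rays landing at a Misiurewicz parameter $c_0$ are finite in number. They are exactly the angles $\theta$ for which $R_{c_0}(\theta)$ lands at $c_0$.
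\item[(R2)] Suppose that a rational ray $R_{c_0}(\theta)$ lands at a point whose orbit avoids $0$ and falls on a repelling cycle. Then $R_c(\theta)$ lands for all $c$ near $c_0$, and the closed ray depends continuously on $c$.
\end{itemize}

Let $\Omega$ be the set of $c\notin M$ whose external angle $\vartheta$ lies in $(0,1)$. For $c\in\Omega$, let $\Gamma_c$ be the part of $R_c(\vartheta)$ joining $c$ to $\infty$. The curve $p_c^{-1}(\Gamma_c)$ avoids $J_c$ and cuts the plane into two domains $V_0(c)$ and $V_1(c)$, where $V_i(c)$ is asymptotic to the directions in $I_i(\vartheta)$. These domains give the usual coding of the Cantor set $J_c$; see \cite{BT}. For each $s\in\Sigma_2$ there is a unique $x_s(c)\in J_c$ with
$$p_c^j(x_s(c))\in V_{s_j}(c)\qquad\text{for all }j\ge0,$$
and $x_s$ is a motion on $\Omega$. If $\theta$ has $\vartheta$-itinerary $s$, then $R_c(\theta)$ lands at $x_s(c)$. Continuation once around $M$ exchanges the two symbols.

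If $\vartheta$ is strictly preperiodic and $R_M(\vartheta)$ lands at $c_0$, we define $V_0(c_0)$ and $V_1(c_0)$ in the same way, using the closed ray $\overline{R_{c_0}(\vartheta)}$ in place of $\Gamma_c$. The curve that separates them meets $J_{c_0}$ only at $0$.

\begin{lemma}\label{pair}
For each Lyndon word, the rays $R_M(\vartheta_1)$ and $R_M(\vartheta_2)$ land at the same Misiurewicz parameter.
\end{lemma}

\begin{proof}
Let $c_0$ be the landing point of $R_M(\vartheta_1)$. For $c$ on this ray, $R_c(\alpha)$ and $R_c(\beta)$ land together, by Lemma \ref{narrow}. By (R2), so do $R_{c_0}(\alpha)$ and $R_{c_0}(\beta)$. Thus the rays of angles $2^r\vartheta_1$ and $2^r\vartheta_2$ both land at $p_{c_0}^r(c_0)$ when $r=n$.

Suppose that this holds for some $r\ge1$. Since $p_{c_0}^r(c_0)\ne c_0$, both closed rays avoid $\overline{R_{c_0}(\vartheta_1)}$. The angles $\vartheta_1$ and $\vartheta_2$ have the same $\vartheta_1$-itinerary, so a single inverse branch of $p_{c_0}$, defined off this closed ray, takes the two rays to those of angles $2^{r-1}\vartheta_1$ and $2^{r-1}\vartheta_2$. These therefore also land together. By descending induction $R_{c_0}(\vartheta_2)$ lands at $c_0$, and (R1) finishes the proof.
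\end{proof}

\begin{lemma}\label{limit}
Let $s$ be aperiodic, let $\vartheta$ be strictly preperiodic, and let $R_M(\vartheta)$ land at $c_0$. Suppose that $x_s(c)\to z$ as $c\to c_0$ along this ray. Then $z\in J_{c_0}$, and every external angle of $z$ has $\vartheta$-itinerary $s$.
\end{lemma}

\begin{proof}
The orbit $z_j=p_{c_0}^j(z)$ is bounded, so it lies in $J_{c_0}$. By (R2), the arcs $\Gamma_c$ accumulate only on $\overline{R_{c_0}(\vartheta)}$.

Suppose that $z_j\ne0$, so that $z_j\in V_i(c_0)$ for some $i$. Join a small closed disk about $z_j$ to a point of large potential by a compact path in $V_i(c_0)$. For $c$ on the ray and close to $c_0$, the disk and the path avoid $p_c^{-1}(\Gamma_c)$, and so lie in $V_i(c)$. Therefore $i=s_j$.

If some $z_j$ were $0$, the later points of the orbit would be nonzero and eventually periodic, and $s$ would be eventually periodic. Hence $z_j\in V_{s_j}(c_0)$ for every $j$. A ray landing at $z_j$ lies in the same domain.
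\end{proof}

\subsection{The loops}

\begin{prop}\label{loops}
Let $s\in\Sigma_2$ be aperiodic and contain $00$ infinitely often. There are infinitely many pairwise disjoint Jordan curves $\gamma$ with the following properties.
\begin{enumerate}
\item $\gamma$ consists of an arc of $E$ and two segments of parameter rays, which land at a common Misiurewicz parameter $c_\gamma$.
\item $\gamma\setminus\{c_\gamma\}\subset\Omega$, and the restriction of $x_s$ to this set has no continuous extension to $\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
For each word given by Proposition \ref{words}, form $\gamma$ from the arc of $E$ with angles in $[\vartheta_1,\vartheta_2]$ and the two rays of Lemma \ref{pair}. Two such curves can meet only at their landing points. By the finiteness in (R1), infinitely many of them are pairwise disjoint.

Suppose that $x_s$ extends continuously to $\gamma$, with value $z$ at $c_\gamma$. By Lemma \ref{limit}, $z$ lies in the locally connected set $J_{c_\gamma}$, so it has an external angle $\theta$. By the same lemma, $s$ is both the $\vartheta_1$-itinerary and the $\vartheta_2$-itinerary of $\theta$. Lemma \ref{twosides} now contradicts the choice of the word.
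\end{proof}

\section{Quadratic maps}

In this section we prove Theorems \ref{motion} and \ref{quadratic}. Fix $\lambda\in\C$ with $|\lambda|<1$, and let $q_b$ be the family \eqref{family}.

For $b\in\cS$, the map $q_b$ is hyperbolic and its Julia set is a Cantor set. The set $\cS$ is connected. For $\lambda=0$ it is the complement of $M$. For $\lambda\ne0$, its image in the $b^2$-plane is a connected neighborhood of infinity, by \cite{GK} (see also \cite[\S3]{Mi2}), and this implies that $\cS$ itself is connected.

\subsection{Changing the multiplier}
The following surgery is the inverse of straightening \cite{DH2,GK}. We include the proof to record the continuity that we need. Let $A$ be the set of parameters of potential at most $1$ that are either Misiurewicz or outside $M$.

\begin{lemma}\label{surgery}
There are a continuous injection $b:A\to\C$ and homeomorphisms $H_c$ of the sphere, depending continuously on $c\in A$, such that $H_c$ conjugates $p_c$ on $J_c$ to $q_{b(c)}$ on its Julia set. If $c\notin M$, then $b(c)\in\cS$.
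\end{lemma}

\begin{proof}
For $\lambda=0$, take $b(c)=c$ and $H_c=\mathrm{id}$. Suppose that $\lambda\ne0$. The Blaschke product
$$B(w)=w\,\frac{w+\bar\lambda}{1+\lambda w}$$
has multiplier $\lambda$ at $\infty$. The basin of $\infty$ is $\{|w|>1\}$, and it contains exactly one critical point $w_0$. (Here and below, exteriors of disks include $\infty$.) Let $D_2=\{|w|\ge r\}$, with $1<r<|B(w_0)|$. Then $D_1=B^{-1}(D_2)$ is a closed Jordan domain containing $D_2$ in its interior.

Put $\rho=\exp(1)$. Choose a piecewise smooth quasiconformal homeomorphism $\psi$ from $\{|w|\ge\rho\}$ onto $D_1$ that fixes $\infty$, takes $\{|w|\ge\rho^2\}$ onto $D_2$, and satisfies
$$B(\psi(w))=\psi(w^2)\qquad\text{for }|w|=\rho.$$
For $c\in A$, the B\"ottcher coordinate $\Phi_c$ maps $\{G_c\ge1\}$ onto $\{|w|\ge\rho\}$. Put $\Psi_c=\psi\circ\Phi_c$. Define $g_c=\Psi_c^{-1}\circ B\circ\Psi_c$ on $\{G_c\ge1\}$, and $g_c=p_c$ elsewhere. This is a quasiregular map of degree $2$.

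Pull back the standard complex structure by $\Psi_c$ on $\{G_c\ge1\}$, and spread it over $\{0<G_c<1\}$ by iterated pullback under $p_c$. Since $J_c$ has zero area, this defines a $g_c$-invariant structure almost everywhere, with dilatation bounded independently of $c$. Let $H_c$ integrate it, normalized so that $\infty$, $0$ and $\Psi_c^{-1}(w_0)$ go to $\infty$, $-1$ and $1$. Then $H_c\circ g_c\circ H_c^{-1}$ is a quadratic map with critical points $\pm1$ and multiplier $\lambda$ at $\infty$. Hence it equals $q_{b(c)}$ for a unique $b(c)$. Its basin of $\infty$ is the complement of $H_c(J_c)$. This gives the conjugacy, and shows that $b(c)\in\cS$ when $c\notin M$.

If $c_n\to c$ in $A$, the Beltrami coefficients converge at almost every point outside $J_c$, and so almost everywhere. Hence $H_{c_n}\to H_c$ uniformly. Since $q_{b(c)}(-1)=H_c(c)$, the map $b$ is continuous.

Finally, suppose that $b(c)=b(c')$. The maps $\Psi_c\circ H_c^{-1}$ and $\Psi_{c'}\circ H_{c'}^{-1}$ are conformal conjugacies from $q_{b(c)}$ to $B$ on connected neighborhoods of $\infty$, and both send $1$ to $w_0$. Each carries the Koenigs function of $B$ to a multiple of that of $q_{b(c)}$. The Koenigs function of $B$ is nonzero at $w_0$ \cite[Lemma 8.5]{Mi1}, so the two multiples are equal. The conjugacies therefore agree near $\infty$, and their inverses agree on $D_1$.

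It follows that $H=H_{c'}^{-1}\circ H_c$ equals $\Phi_{c'}^{-1}\circ\Phi_c$ on $\{G_c\ge1\}$. On the rest of the plane, $H\circ p_c=p_{c'}\circ H$. So $H$ is conformal almost everywhere, and is therefore affine. It fixes $0$ and is tangent to the identity at $\infty$. Thus $H$ is the identity and $c=c'$.
\end{proof}

\subsection{Proof of Theorem \ref{motion}}
The function $z(b)$ is a motion. Suppose that it satisfies an irreducible polynomial equation $\Pi(b,z)=0$ and is not preperiodic. Since $\cS$ is connected, we can continue it to a point of $b(E\cap\Omega)$. We obtain an aperiodic $s\in\Sigma_2$ such that
\begin{equation}\label{root}
\Pi\big(b(c),H_c(x_s(c))\big)=0\qquad\text{for all }c\in A\cap\Omega.
\end{equation}
Indeed, $H_c(x_s(c))$ is a continuous choice of a Julia point along paths in $A\cap\Omega$, so it follows the motion.

Continuing once around $E$ shows that \eqref{root} also holds with the two symbols of $s$ exchanged. An aperiodic sequence contains $00$ or $11$ infinitely often, so we may assume that $s$ contains $00$ infinitely often. Let $\gamma_1,\gamma_2,\dots$ be the curves of Proposition \ref{loops}.

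The images $b(\gamma_i)$ are disjoint Jordan curves. Let $U_i$ be the closed Jordan domain in the sphere that is bounded by $b(\gamma_i)$ and does not contain the arc $b(E\setminus\gamma_i)$. For $j\ne i$, the curve $b(\gamma_j)$ meets this arc, so it lies outside $U_i$. By symmetry $b(\gamma_i)$ lies outside $U_j$. It follows that the domains $U_i$ are pairwise disjoint.

Hence some $U_i$ avoids $\infty$ and the finitely many zeros of the discriminant and of the leading coefficient of $\Pi$ with respect to $z$. Over $U_i$, the roots of $\Pi$ form a trivial covering. By \eqref{root}, the function $H_c(x_s(c))$ on the connected set $\gamma_i\setminus\{c_{\gamma_i}\}$ follows one sheet of this covering, and so extends continuously to $\gamma_i$. Applying $H_c^{-1}$, we find that $x_s$ extends continuously to $\gamma_i$. This contradicts Proposition \ref{loops}. \qed

\subsection{Proof of Theorem \ref{quadratic}}
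After a finite extension of $k$ and a change of coordinate, we have $f=q_b$ with $b\in k$. (If $\lambda\ne0$, put the fixed point at $\infty$ and the critical points at $\pm1$.) The reduction is good wherever $v(b)\ge0$. Fix a place with $v(b)<0$. Then $b\notin K$, so $\kbar$ is algebraic over $K(b)$.

We choose a coordinate $w$ at $v$ as follows. If $\lambda=0$, write $b=-R^2$ and $z=Rw$, so that $f$ becomes $R(w^2-1)$. If $\lambda\ne0$, write $z=bw$, so that $f$ becomes
$$\frac1\lambda\Big(w+1+\frac uw\Big),\qquad u=b^{-2}.$$
By Lemma \ref{reduction}, it suffices to show that a point $a\in\P^1(\kbar)$ that returns to the holes in this coordinate is preperiodic. Extending $k$, we may assume that $R$ and $a$ are defined over $k$. All the data are defined over a finitely generated subfield of $K$, which we embed in $\C$ so that $|\lambda|<1$. Thus we may take $K=\C$.

We check that $f$ has contracting branches near $v$. For $\lambda=0$, this is the family of \S\ref{polydisk} with $e_0=1$, $e_1=-1$, $\eps_0=-\eps_1=1/(2R)$ and $\eps_\infty=0$. For $\lambda\ne0$, the preimages of a point $\zeta$ are the roots of
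$$w^2-(\lambda\zeta-1)w+u=0.$$
Let $\Delta$ be a disk centered at $1/(\lambda-1)$, with radius strictly between $|1-\lambda|^{-1}$ and $|\lambda|^{-1}|1-\lambda|^{-1}$. It contains $0$, and its closure does not contain $1/\lambda$. For $u=0$ and $\zeta\in\overline\Delta$, the roots $0$ and $\lambda\zeta-1$ are distinct and lie in a smaller concentric disk. The same then holds for small $u$.

In particular, $b(t)\in\cS$ for small $t\ne0$. By Lemma \ref{transfer}, $a(t)$ lies in the Julia set for these $t$. Inverting $b(t)$ locally, we obtain an algebraic function of $b$ to which Theorem \ref{motion} applies. Hence $a$ is preperiodic. \qed

\section{Generic reduction}

It remains to prove Theorem \ref{generic}. We do so by spreading an algebraic Julia point out over the polydisk of \S\ref{polydisk}.

\begin{prop}\label{universal}
For each $d\ge2$, the center of $\cD$ can be chosen so that the function $L_s:\cD\to\C$ is transcendental for every aperiodic $s\in\Sigma_d$.
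\end{prop}

\begin{proof}
For $d=2$, take $e_0^*=1$ and $e_1^*=-1$. The maps $R(z^2-1)$ lie in $\cD$ for large $|R|$, and are conjugate to $z^2-R^2$. If $L_s$ is algebraic, so is its restriction to this family, and Theorem \ref{motion} shows that $s$ is eventually periodic.

For $d\ge3$, take $g$ and $T$ as in Proposition \ref{line}, and let the $e_i^*$ be the points of $g^{-1}(T)$. For $t$ near $T$ we have $N(g-t)=f_{y(t)}$, where the $e_i$ are the points of $g^{-1}(t)$, $\eps_i=1/(Ng'(e_i))$, and $\eps_\infty=0$. The map $y(t)$ is algebraic, and it takes values in $\cD$ if $N$ is large. If $L_s$ is algebraic, then so is $L_s(y(t))$, and Corollary \ref{monodromy} shows that $s$ is eventually periodic.
\end{proof}

\subsection{Proof of Theorem \ref{generic}}
Let $v$ be a place of generic bad reduction, and suppose that $a\in\P^1(\kbar)$ returns to the holes at $v$. By Lemma \ref{reduction}, it is enough to show that $a$ is preperiodic.

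By genericity, the reduction of the numerator of $f$ has degree $d$ and simple roots. After a finite extension of $k$, we may therefore assume that $a\in\P^1(k)$ and that $f=f_y$ as in \eqref{chart}, with all coordinates of $y\in k^{2d+1}$ integral at $v$. Since there is a hole, one of $\eps_0,\dots,\eps_{d-1}$ reduces to zero; say $\eps_0$ does. The residues of the other $2d$ coordinates determine $f_v$, and $\cR$ is irreducible of dimension $2d$. So these residues are algebraically independent over $\Q$.

It follows that all $2d+1$ coordinates of $y$ are algebraically independent over $\Q$. Indeed, $\eps_0\ne0$ in $k$, so any relation can be divided by a power of $\eps_0$ and then reduced modulo $v$.

Choose a finitely generated field $K_0\subset K$ over which $X$, $v$, $y$, $a$ and a uniformizer $t$ at $v$ are defined. Spread these out to a smooth family of curves $\mathcal X\to S$ with a section, where $S$ is a smooth variety over $\Q$ with function field $K_0$. After shrinking $S$, we may assume that $y$, $a$ and $t$ are regular along the section and that $t$ is a fiber coordinate there. The points of $S(\C)$ that come from embeddings $K_0\to\C$ are dense; we call them generic.

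Let $\cD$ be as in Proposition \ref{universal}. Because the $2d$ residues are algebraically independent, some point of the section over $S(\C)$ is mapped by $y$ into $\cD$. Choose a neighborhood
$$\mathcal N=\mathcal N_0\times\{|t|<r\}\subset\mathcal X(\C)$$
of this point, with $\mathcal N_0$ a ball, such that $y(\mathcal N)\subset\cD$ and $a$ is holomorphic as a map from $\mathcal N$ to the sphere. The set $\mathcal N^*=\mathcal N\cap y^{-1}(\cD^*)$ is the complement of a proper analytic subset, so it is connected.

Over each generic $\omega\in\mathcal N_0$, the point $a$ still returns to the holes. By Lemma \ref{transfer} and analytic continuation in $t$, there is a sequence $s(\omega)$ with
$$a(\omega,t)=L_{s(\omega)}(y(\omega,t))\qquad\text{for }|t|<r.$$
Thus the orbit of $a$ stays in $\overline{\Delta'}$ on a dense subset of $\mathcal N^*$, and by continuity on all of $\mathcal N^*$. Each symbol of its itinerary is locally constant. Hence $a=L_s\circ y$ on $\mathcal N^*$ for a single sequence $s$.

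The rational map $y$ from $\mathcal X$ to affine $(2d+1)$-space is dominant on every complex component. So it is a submersion at some point of $\mathcal N^*$, and it has a holomorphic algebraic local section through that point. Composing $a$ with this section shows that $L_s$ is algebraic on an open subset of $\cD$, and hence on $\cD$. By Proposition \ref{universal}, $s$ is eventually periodic. Therefore $f^i(a)=f^j(a)$ on $\mathcal N^*$ for some $i<j$, and this identity holds in $k$. \qed

\subsection{Very general maps}

\begin{lemma}\label{verygeneral}
Let $K=\C$ and let $\mathcal L$ be a base-point-free line bundle of positive degree on $X$. Take the coefficients of $P$ and $Q$ from the space $V=H^0(X,\mathcal L)^{2d+2}$. Outside a countable union of proper subvarieties of $V$, the map $f=P/Q$ has degree $d$ and all of its bad reductions are generic.
\end{lemma}

\begin{proof}
For each $x\in X$, evaluation $V\to\mathcal L_x^{2d+2}$ is linear and surjective. In particular, a general element of $V$ has nonzero resultant. Let $\mathcal Y$ be a proper subvariety of $\cR$ defined over $\Q$. The affine cone over $\mathcal Y$, including the origin, has codimension at least $2$. As $X$ is a curve, the elements of $V$ whose value at some $x$ lies in this cone are contained in a proper subvariety. There are only countably many $\mathcal Y$.
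\end{proof}

For $X=\P^1$ and $\mathcal L=\mathcal O(m)$, the excluded subvarieties are defined over $\Q$. This justifies the assertion made after \eqref{bidegree}.

\end{document}
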